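\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{context}[theorem]{Context}

\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\dom}{{\rm dom}}
\newcommand{\val}{{\mathbf{val}}}
\newcommand{\nor}{{\mathbf{nor}}}
\newcommand{\dis}{{\mathbf{dis}}}
\newcommand{\up}{{\rm up}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\pos}{{\rm pos}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\bH}{{\bf H}}
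\newcommand{\bfun}{{\mathbf f}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}

\begin{document}

\title{Partition and density theorems from creatures and medial limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the partition theorems of Ros{\l}anowski and Shelah for
creatures in two ways. Under the original assumptions, we homogenize Souslin
measurable partitions of infinite sequences of possibilities. Our main result
is a density version of the tight case in every finite dimension: for each
uniform hypergraph on $\omega$ we find the critical density above which it
is realized along a whole candidate. This needs no additivity, and the one
assumption made on the creatures is necessary. As applications, we extend a
theorem of Fremlin and Talagrand from graphs to hypergraphs, and the density
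Carlson--Simpson theorem to higher dimensions and growing alphabets.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}
Two questions tend to follow a partition theorem. One is whether more
complicated objects may be coloured. The other is whether a homogeneous piece
can be recognized from its size alone. We consider both for the theorems of
Ros{\l}anowski and Shelah \cite{RS} on creatures. There, a {\em candidate\/}
is a sequence of creatures with norms tending to infinity, and each creature
$s$ supplies a finite set $\val[s]$ of finite functions. Unions of such
functions are the {\em possibilities\/} of the candidate. In the tight case,
assuming weak bigness and weak additivity, \cite[Conclusion 3.8]{RS} gives for
each finite colouring of the possibilities a stronger candidate $\bar s$ such
that every set
\begin{equation}
\label{prod}
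\val[s_i]*\ldots*\val[s_{j-1}]\qquad (i<j)
\end{equation}
is monochromatic, in a colour depending only on $i$. A further assumption,
multiadditivity, removes the dependence on $i$. The loose case is
\cite[Conclusion 2.10]{RS}.

Later work has dealt with particular creatures. Dobrinen \cite{Do} found
dense topological Ramsey spaces for three of the examples in \cite{RS}.
Density theorems were obtained by Todorcevic and Tyros \cite{TT} for products
of finite sets, and by Dodos, Kanellopoulos and Tyros \cite{DKT} for the
Carlson--Simpson theorem \cite{CS}. These two concern only the sets
(\ref{prod}) with $i=0$. When both ends move, positive density is no longer
enough, and we meet a problem of Erd\H{o}s and Hajnal on random graphs with
arbitrarily dependent edges. Fremlin and Talagrand \cite{FT} showed that the
critical edge probability for an infinite graph is the supremum of those of
its finite subgraphs (see also \cite{BMN}). For infinite hypergraphs the
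closest result we know is that of Majer and Novaga \cite{MN} on monotone
paths.

Our main result, Theorem \ref{main}, treats creatures and hypergraphs
together. To every $G\subseteq[\omega]^d$ we attach a Tur\'an type constant
$\lambda(G)$. Suppose that sets of branches of measure at least
$\delta>\lambda(G)$ are indexed by $d$--tuples of levels. We find a stronger
candidate, {\em all\/} of whose branches lie in {\em all\/} the sets indexed
by a copy of $G$. The only assumption on the creatures is a density form of
weak bigness. It is necessary, and for atomless measures $\lambda(G)$ cannot
be lowered (\ref{sharp}). We do not decide the case $\delta=\lambda(G)$.

For instance, under this assumption the colour in (\ref{prod}) for $i=0$ may
be any colour of positive upper density. A set of density at least
$\delta>1-\frac1{2r}$ includes, for some $\bar s$, all the sets (\ref{prod})
with $j-i$ not divisible by $r+1$, and this constant is optimal (\ref{conc},
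\ref{cyclic}). Other consequences are the Fremlin--Talagrand theorem for all
uniform hypergraphs (\ref{FTcor}) and, with the finite theorem of \cite{DKT}
as an input, an extension of the density Carlson--Simpson theorem to arbitrary
$G$ and growing alphabets (\ref{words}).

The first section fixes the terminology. In the second we keep the
assumptions of \cite{RS} and strengthen both partition theorems to Souslin
measurable colourings of infinite sequences of possibilities (\ref{souslin}).
This also eliminates multiadditivity. The argument combines the ultrafilters
of \cite{RS} with a known method of Louveau \cite{Lo}. The new tool is in the
third section, where a medial limit is used to attach finitely many random
limit points to a relation on $\omega$. The fourth section proves the density
theorem and the fifth deals with words. Our results do not contain those of
\cite{Do}, where creatures themselves are coloured, or of \cite{TT}, where a
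large set is kept at every coordinate.
\medskip

\noindent{\bf Notation}:\quad Statements of \cite{RS} are numbered as in the
preprint, where the introduction is Section 0.

$\bullet$ For $L\subseteq\omega$, $[L]^d$ is the set of increasing
$d$--tuples from $L$; always $d\geq1$. If $n_0<n_1<\ldots$ and
$e\in[\omega]^d$, then $n_e=(n_{e_0},\ldots,n_{e_{d-1}})$.

$\bullet$ $R^{(j)}$ is the set of one-to-one sequences of length $j$ from $R$.

$\bullet$ For sets of functions, $B*C=\{f\cup g:f\in B,\ g\in C\}$.

$\bullet$ {\em Souslin measurable\/} means measurable for the
$\sigma$--algebra generated by the analytic sets.

\section{Creatures and measures}
We recall what is needed from \cite{RS} and add the density form of bigness.

\begin{context}
Finite non-empty sets $\bH(n)$, $n<\omega$, are given, and $\cF_\bH$ consists
of the finite non-empty functions $f$ with $f(n)\in\bH(n)$ for $n\in\dom(f)$.
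A creature $t$ has an interval $[m^t_\dn,m^t_\up)$, a norm $\nor[t]\geq0$ and
a non-empty set $\val[t]\subseteq\cF_\bH$ of functions with domains inside
that interval.

$(K,\Sigma)$ is a loose or a tight FFCC pair \cite[Definition 1.2]{RS}. Apart
from quoted results, only the following features are used. The set of
creatures $\Sigma(t_0,\ldots,t_n)\subseteq K$ is defined when the intervals of
$t_0,\ldots,t_n\in K$ come in increasing order and, in the tight case, are
adjacent. Its members $s$ have the interval $[m^{t_0}_\dn,m^{t_n}_\up)$. In
the loose case each $f\in\val[s]$ is a union of members of the sets
$\val[t_\ell]$, at most one from each. In the tight case the union of these
sets $\val[s]$ is $\val[t_0]*\ldots*\val[t_n]$.

A {\em candidate\/} is a sequence $\bar t=\langle t_n:n<\omega\rangle$ from
$K$ with increasing intervals (adjacent, in the tight case) and with
$\nor[t_n]\to\infty$. We write $\bar s\geq\bar t$ if
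$s_i\in\Sigma(\bar t\rest u_i)$ for some finite sets $u_0<u_1<\ldots$.
\end{context}

\begin{definition}
\label{basic}
Let $\bar t$ be a candidate.
\begin{enumerate}
\item In the loose case $\Sigma_k=\Sigma_k(\bar t)$ is the union of all
$\Sigma(t_{i_0},\ldots,t_{i_r})$ with $k\leq i_0<\ldots<i_r$. In the tight
case it is $\bigcup_{n>k}\Sigma(t_k,\ldots,t_{n-1})$. Put
$\pos_k=\pos_k(\bar t)=\bigcup\{\val[s]:s\in\Sigma_k\}$.
\item For $f\in\pos_k$, $\hgt(f)$ is the least $n$ with
$\dom(f)\subseteq m^{t_n}_\dn$, and
$f^{-1}B=\{g\in\pos_{\hgt(f)}:f\cup g\in B\}$.
\item {\em Weak bigness for $\bar t$\/} means that for all $k,N$, some piece
of any finite partition of $\pos_k$ includes $\val[s]$ for an $s\in\Sigma_k$
with $\nor[s]\geq N$.
\item {\em Weak additivity for $\bar t$\/} means that for some increasing
$\bfun:\omega\to\omega$ the following holds for all $N$.

Loose case: if $s_0,s_1\in\Sigma_0$, $\nor[s_0],m^{s_0}_\dn\geq\bfun(N)$,
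$\nor[s_1]\geq\bfun(m^{s_0}_\up)$ and $m^{s_1}_\dn>\bfun(m^{s_0}_\up)$, then
some $s\in\Sigma_0$ has $\nor[s],m^s_\dn\geq N$ and
$\val[s]\subseteq\val[s_0]*\val[s_1]$.

Tight case: if $s_0\in\Sigma(t_k,\ldots,t_n)$,
$s_1\in\Sigma(t_{n+1},\ldots,t_m)$, $\nor[s_0]\geq\bfun(k+N)$ and
$\nor[s_1]\geq\bfun(n+N)$, then some $s\in\Sigma(t_k,\ldots,t_m)$ has
$\nor[s]\geq N$ and $\val[s]\subseteq\val[s_0]*\val[s_1]$.
\item An {\em idempotent system for $\bar t$\/} is a sequence
$\langle D_k:k<\omega\rangle$ of ultrafilters on $\cF_\bH$, constant in the
loose case, such that $\pos_k\in D_k$ and for each $B\in D_k$:
\begin{enumerate}
\item[(i)] $B$ includes $\val[s]$ for $s\in\Sigma_k$ of arbitrarily large norm,
\item[(ii)] $\{f\in\pos_k:f^{-1}B\in D_{\hgt(f)}\}\in D_k$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{theorem}[Ros{\l}anowski and Shelah {\cite[Corollaries 2.8, 3.6]{RS}}]
\label{RSidem}
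Weak bigness and weak additivity for $\bar t$ imply that there is an
idempotent system for $\bar t$.
\end{theorem}

\begin{definition}
Let $(K,\Sigma)$ be tight, let $\bar t$ be a candidate, and let $\mu_n$ be a
probability measure on $V_n=\val[t_n]$.
\begin{enumerate}
\item Put $V_{k,n}=\prod_{k\leq j<n}V_j$ and $X_k=\prod_{j\geq k}V_j$. The
product measure on any of these spaces is called $\mu$. A sequence of
functions is identified with its union, so $\pos_k=\bigcup_{n>k}V_{k,n}$. The
projection of $x$ to $V_{k,n}$ is written $x\rest[k,n)$.
\item The pair has {\em $\mu$--bigness for $\bar t$\/} if for all
$k,N<\omega$ and $\varepsilon>0$, for all large enough $n$, every subset of
$V_{k,n}$ of measure at least $\varepsilon$ includes $\val[s]$ for some
$s\in\Sigma(t_k,\ldots,t_{n-1})$ with $\nor[s]\geq N$.
\end{enumerate}
\end{definition}

\begin{observation}
\label{muidem}
$\mu$--bigness alone implies that there is an idempotent system for $\bar t$.
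\end{observation}

\begin{proof}
Let $\Delta$ consist of the sequences $\bar D$, with $D_k$ an ultrafilter on
$\pos_k$, such that $\limsup_n\mu(B\cap V_{k,n})>0$ for all $k$ and $B\in D_k$.
The sets of upper density zero form a proper ideal, so $\Delta$ is non-empty
and compact. By \cite[Proposition 3.3]{RS}, the operation
\[(\bar D\circledast\bar D')_k=
\big\{B:\{f\in\pos_k:f^{-1}B\in D_{\hgt(f)}\}\in D'_k\big\}\]
on sequences of non-principal ultrafilters is associative and continuous in
$\bar D'$. If $\bar D,\bar D'\in\Delta$ and
$B\in(\bar D\circledast\bar D')_k$, then $f^{-1}B$ has positive upper density
for some $f$ of positive measure, and hence so has $B$. Thus $\Delta$ is
closed under $\circledast$, and by Ellis' lemma it has an idempotent. Clause
(i) follows from $\mu$--bigness.
\end{proof}

\begin{example}
\label{ex}
For each of the following tight pairs \cite[Examples 1.13, 1.10, 1.12]{RS} and
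each candidate there is a $\mu$ for which $\mu$--bigness holds.
\begin{enumerate}
\item $\bH(n)=q\geq2$, $\val[t]$ is a combinatorial line,
$\nor[t]=m^t_\up$, and $\Sigma$ gives all lines in the product. Take $\mu_n$
uniform and use the density Hales--Jewett theorem \cite{FK}.
\item Each $t$ has a distinguished coordinate $i^t$, and
$\nor[t]=\log_2|\{f(i^t):f\in\val[t]\}|$. Any non-empty subset of $V_{k,n}$,
with any of the distinguished coordinates, gives a member of
$\Sigma(t_k,\ldots,t_{n-1})$. Let $\mu_n$ make $f(i^{t_n})$ uniform. A set of
measure $\varepsilon$ then gives norm at least
$\nor[t_{n-1}]+\log_2\varepsilon$.
\item $\val[t]$ projects onto $\prod_{i\in\dis[t]}\bH(i)$ for a non-empty set
$\dis[t]$, the norm is a logarithm of $|\dis[t]|$, and $\Sigma$ allows all
such subsets of the product with $\dis[s]\subseteq\bigcup_\ell\dis[t_\ell]$.
Here we assume $|\bH(i)|\leq q$ for all $i$. Pick $i_n\in\dis[t_n]$ and
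$\pi_n:q\to V_n$ such that $b\mapsto\pi_n(b)(i_n)$ is onto $\bH(i_n)$. Let
$\mu_n$ be the image of the uniform measure, and use the multidimensional
density Hales--Jewett theorem.
\end{enumerate}
\end{example}

\section{Ultrafilters and chains of possibilities}
In this section $\bar t$ is a candidate with an idempotent system $\bar D$.
The loose and the tight case are handled together.

\begin{definition}
\begin{enumerate}
\item A {\em chain of $\bar t$\/} is a finite or infinite sequence $\bar f$
with $f_0\in\pos_0$ and $f_{j+1}\in\pos_{\hgt(f_j)}$. The height
$\hgt(\sigma)$ of a finite chain is that of its last term, and
$\hgt(\emptyset)=0$. The infinite chains form a closed subset $\Ch(\bar t)$
of the Polish space $(\cF_\bH)^\omega$.
\item A {\em selector\/} $S$ assigns to each finite chain $\tau$ a set
$S_\tau\in D_{\hgt(\tau)}$ with $S_\tau\subseteq\pos_{\hgt(\tau)}$. We let
$[\sigma,S]$ be the set of $\bar f\in\Ch(\bar t)$ which extend $\sigma$ and
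satisfy $f_j\in S_{\bar f\rest j}$ for all $j\geq|\sigma|$.
\item Given a selector $S^\sigma$ for each finite chain $\sigma$, their
{\em diagonal\/} is $S_\tau=\bigcap_{\sigma\subseteq\tau}S^\sigma_\tau$. It
satisfies $[\sigma,S]\subseteq[\sigma,S^\sigma]$ for all $\sigma$.
\end{enumerate}
\end{definition}

The next lemma is a form of Louveau's theorem \cite{Lo}; see
\cite[Chapter 7]{To}. We include the proof for our setting.

\begin{lemma}
\label{louveau}
If $Y\subseteq\Ch(\bar t)$ is Souslin measurable and $\sigma$ is a finite
chain, then some $[\sigma,S]$ is included in $Y$ or disjoint from $Y$.
\end{lemma}

\begin{proof}
The sets $[\sigma,S]$ are non-empty and form a base of a topology finer than
the Polish one. We work in this topology.

Let $Y$ be open, and call $\tau$ good if some $[\tau,S]$ is included in $Y$.
If $\tau\conc\langle f\rangle$ is good for $D_{\hgt(\tau)}$--most $f$, then
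combining the witnesses shows that $\tau$ is good. So there is a selector $S$
which leads from bad chains only to bad chains. All long initial segments of
a member of $Y$ are good. Hence $[\sigma,S]\cap Y=\emptyset$ if $\sigma$ is
bad, and the assertion holds for open sets.

Applying this to dense open sets, we see that for every $\sigma$ a nowhere
dense set misses some $[\sigma,S]$. Let $Y_0\subseteq Y_1\subseteq\ldots$ be
nowhere dense, choose $S^\tau$ with $[\tau,S^\tau]\cap Y_{|\tau|}=\emptyset$,
and let $S$ be the diagonal. A member $\bar f$ of $[\sigma,S]$ lies in
$[\bar f\rest j,S^{\bar f\rest j}]$ for all $j\geq|\sigma|$, so
$\bar f\notin\bigcup_jY_j$. The assertion follows for all sets with the Baire
property. These form a $\sigma$--algebra closed under the Souslin operation
\cite[29.14]{Ke}.
\end{proof}

\begin{theorem}
\label{souslin}
Assume that $(K,\Sigma)$ has weak bigness and weak additivity for $\bar t$,
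or that it is tight and has $\mu$--bigness for $\bar t$. For each finite
chain $\sigma$ let $c_\sigma$ be a finite Souslin measurable colouring of
$\Ch(\bar t)$. Then there is a candidate $\bar s\geq\bar t$ with
$\Ch(\bar s)\subseteq\Ch(\bar t)$ such that, for each finite chain $\sigma$
of $\bar s$, the colouring $c_\sigma$ is constant on
$\{\bar f\in\Ch(\bar s):\sigma\subseteq\bar f\}$.
\end{theorem}

\begin{proof}
Take $\bar D$ from \ref{RSidem} or \ref{muidem}. By \ref{louveau} and
diagonalization there is a selector $S$ such that each $c_\sigma$ is constant
on $[\sigma,S]$. We now follow the construction in
\cite[Theorems 2.9, 3.7]{RS}.

Put $k_0=0$ and $B_0=S_\emptyset$. Given $B_i\in D_{k_i}$, use \ref{basic}(5)
to find $s_i\in\Sigma_{k_i}$ with $\nor[s_i]\geq i$ and
\[\val[s_i]\subseteq\{f\in B_i:f^{-1}B_i\in D_{\hgt(f)}\}.\]
Let $k_{i+1}$ be such that $s_i$ and $t_{k_{i+1}-1}$ have the same $m_\up$.
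Let $B_{i+1}$ be the intersection of the sets $f^{-1}B_i$ for $f\in\val[s_i]$
and the sets $S_\tau$ for $\hgt(\tau)=k_{i+1}$. In the loose case intersect
also with $B_i$ and with all $S_\tau$ for $\hgt(\tau)<k_{i+1}$. This is a
finite intersection, so $B_{i+1}\in D_{k_{i+1}}$.

By induction on $r$, we have
$\val[s_{i_0}]*\ldots*\val[s_{i_r}]\subseteq B_{i_0}$ whenever
$i_0<\ldots<i_r$ (consecutive, in the tight case). Hence
$\pos_i(\bar s)\subseteq B_i$. It follows by induction on $j$ that for
$\bar f\in\Ch(\bar s)$ the sequence $\bar f\rest j$ is a chain of $\bar t$ and
$f_j\in S_{\bar f\rest j}$. So $\bar f\in[\sigma,S]$ for each of its initial
segments $\sigma$.
\end{proof}

\begin{remark}
Colouring $\bar f$ by the colour of $f_0$ gives \cite[Conclusion 2.10]{RS}.
In the tight case let $d_n$ be finite colourings of $\pos_n$. Putting
$c_\sigma(\bar f)=d_{\hgt(\sigma)}(f_{|\sigma|})$ for $\bar f\supseteq\sigma$
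gives \cite[Conclusion 3.8(a)]{RS}. If the $d_n$ have a common finite range,
put $c_\emptyset(\bar f)=d_{\hgt(f_0)}(f_1)$ and discard $s_0$. This gives
\cite[Conclusion 3.8(b)]{RS} without multiadditivity.
\end{remark}

\section{Random limit points}
Given $E\subseteq\omega^d$, we would like to pick finitely many ultrafilters
at random and ask which of their tensor products contain $E$. The answers
need not be measurable functions of the ultrafilters, so we sample the answers
directly. Measures on $\beta\omega$ were used for graphs in \cite{FT}. Our
construction is also related to Kallenberg's extension of contractable arrays
to exchangeable ones \cite[Chapter 7]{Ka}. What we need in addition is that a
new point can be traded for an integer, see \ref{key}(c).

\begin{theorem}[Mokobodzki; see \cite{Me} and {\cite[\S538]{Fr}}]
\label{medial}
Assume {\rm CH}. There is a finitely additive probability $\M$ on
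$\mathcal P(\omega)$, vanishing on finite sets, with the following property.
Write $\M_na_n$ for the $\M$--integral of a bounded sequence. If $\varphi_n$
are uniformly bounded measurable functions on a complete probability space,
then $\M_n\varphi_n$ is measurable and $\int\M_n\varphi_n=\M_n\int\varphi_n$.
\end{theorem}

Such an $\M$ is called a {\em medial limit}. It is a universally measurable
function on $2^\omega$. Its image under the enumeration of an infinite
$L\subseteq\omega$ is a medial limit giving measure one to $L$. For the rest
of the section we fix a medial limit $\M$, a number $d$, and a finite set $R$
disjoint from $\omega$.

\begin{definition}
Let $W=\bigcup_{j\leq d}\big(\omega^{d-j}\times R^{(j)}\big)$. A tuple
$\tau\in W$ is {\em led by\/} $a\in R$ if $a$ is its first entry from $R$. In
that case $\tau(n)\in W$ is obtained by replacing $a$ with $n<\omega$. For
$T\subseteq W$ let
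\[T(a,n)=T\cup\{\tau(n):\tau\in T\mbox{ is led by }a\}.\]
\end{definition}

\begin{theorem}
\label{key}
One can assign to each $E\subseteq\omega^d$ the law $\bbP_E$ of a random set
$E^*\subseteq W$ with $E^*\cap\omega^d=E$ so that the following hold. Here
$T\subseteq W$ is finite and $p_T(E)=\bbP_E(T\subseteq E^*)$.
\begin{enumerate}
\item[(a)] The map $E\mapsto\bbP_E$ is universally measurable.
\item[(b)] For $\bar a\in R^{(d)}$ we have
$\bbP_E(\bar a\in E^*)=\M_{n_0}\cdots\M_{n_{d-1}}1_E(n_0,\ldots,n_{d-1})$.
\item[(c)] If $p_T(E)>0$ and $a\in R$, then $\M_np_{T(a,n)}(E)>0$.
\item[(d)] For a finite family $\langle E_g:g\in I\rangle$, the sets $E^*_g$
can be defined on one probability space so that for each non-empty
$V\subseteq I$ the law of $\bigcap_{g\in V}E_g^*$ is
$\bbP_{\bigcap_{g\in V}E_g}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a countable family $\bar S=\langle S_j:j\in J\rangle$ of subsets of
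$\omega$, let $\kappa_{\bar S}$ be the Borel probability on $2^J$ which gives
the cylinder of a finite partial function $\eta$ the measure
\[\M\{n:(\forall j\in\dom(\eta))(n\in S_j\Leftrightarrow\eta(j)=1)\}.\]
It depends on $\bar S$ in a universally measurable way, and its marginals are
the measures of the subfamilies. For two families $\bar S,\bar S'$ let
$\kappa(\bar S'\mid\bar S,\alpha)$ be the conditional law, under
$\kappa_{\bar S,\bar S'}$, of the second group of coordinates given that the
first is $\alpha$. We use a version which is a Borel function of
$(\kappa_{\bar S,\bar S'},\alpha)$. [Why is there one? Enumerate $J$,
condition on the first $m$ values of $\alpha$, and take the weak limit, with a
default value where this is undefined. Apply martingale convergence.]

Fix a finite family $\langle E_g:g\in I\rangle$. We shall draw sets
$E_g[\bar a]\subseteq\omega^{d-j}$ for $\bar a\in R^{(j)}$, $j\leq d$,
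starting from $E_g[\emptyset]=E_g$. A {\em task\/} is a pair
$(g,a\conc\bar b)$ with $a\conc\bar b\in R^{(j)}$, $1\leq j\leq d$. It
{\em belongs to\/} $a$, and if $\bar b\neq\emptyset$ it has the
{\em prerequisite\/} $(g,\bar b)$. Its {\em questions\/} are the sets
\[S'_{\bar n}=\{n:\bar n\conc n\in E_g[\bar b]\}\qquad(\bar n\in\omega^{d-j}).\]
To perform the task, let $\bar S$ and $\alpha$ list the questions and the
answers of all earlier tasks belonging to $a$. Draw the {\em answer}, which
is the characteristic function of $E_g[a\conc\bar b]$, from
$\kappa(\bar S'\mid\bar S,\alpha)$.

Let $Q$ be a set of tasks closed under prerequisites, and order it so that
prerequisites come first. Performing the tasks in this order composes
finitely many universally measurable kernels. So it defines a joint law of
the answers, universally measurable in $\langle E_g:g\in I\rangle$ (see
\cite[\S7.7]{BS}).

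An {\em $a$--order\/} begins with the tasks whose sequences omit $a$, and
continues with those belonging to $a$. Such orders exist because our
sequences are one-to-one. The chain rule for conditional laws gives:
\begin{enumerate}
\item[$(*)$] In an $a$--order, given the answers to the tasks omitting $a$,
the family $\bar S$ of all questions of the tasks belonging to $a$ is fixed,
and their answers have law $\kappa_{\bar S}$.
\end{enumerate}

\begin{claim}
\label{order}
The joint law of the answers to $Q$ depends neither on the order nor on the
versions of the conditional laws.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $|Q|$. Suppose the last task $q$ belongs to $a$. By the
inductive hypothesis we may perform $Q\setminus\{q\}$ in an $a$--order. The
prerequisite of $q$, if any, omits $a$. So, given the answers to the tasks
omitting $a$, both $\bar S$ and $\bar S'$ are fixed, and $\alpha$ has law
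$\kappa_{\bar S}$. Hence the version used for $q$ is irrelevant, and the joint
law depends at most on which task comes last.

Suppose two orders end with different tasks $q,q'$. Neither is a prerequisite
of a task in $Q$, so $Q_0=Q\setminus\{q,q'\}$ is closed. It is enough to
compare the orders $(Q_0,q,q')$ and $(Q_0,q',q)$. The questions
$\bar S',\bar S''$ of $q,q'$ are known once $Q_0$ has been performed. If $q$
and $q'$ belong to different points, then both orders draw the two answers
independently from the same two laws.

If both belong to $a$, perform $Q_0$ in an $a$--order and condition on the
answers to the tasks omitting $a$. This fixes $\bar S'$, $\bar S''$ and the
family $\bar S$ of earlier questions of $a$. The earlier answers $\alpha$ of
$a$ have law $\kappa_{\bar S}$, and the remaining answers to $Q_0$ are not used
by $q$ or $q'$. For $\kappa_{\bar S}$--almost every $\alpha$, both orders draw
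the last two answers from their conditional law under
$\kappa_{\bar S,\bar S',\bar S''}$ given $\alpha$.
\end{proof}

Perform all tasks and put
$E_g^*=\{\bar n\conc\bar a\in W:\bar n\in E_g[\bar a]\}$. By \ref{order} the
tasks for one $g$ may be performed first, so the law of $E_g^*$ depends only
on $E_g$. This defines $\bbP_E$ and gives (a). Also, by \ref{order} we may use
$(*)$ for every $a$. There are countably many cylinders, so almost surely:
\begin{enumerate}
\item[$(**)$] For any $a$ and any finitely many questions $S_j$ of tasks
belonging to $a$, with answers $\alpha(j)$, we have
$\M\{n:(\forall j)(n\in S_j\Leftrightarrow\alpha(j)=1)\}>0$.
\end{enumerate}

(b)\quad If $\tau$ is led by $a$, then the truth value of $\tau\in E^*$ is the
answer to the question $\{n:\tau(n)\in E^*\}$. By $(*)$ and \ref{medial},
\[\bbP_E(\tau\in E^*)=\bbE\,\M\{n:\tau(n)\in E^*\}
=\M_n\bbP_E(\tau(n)\in E^*).\]
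Apply this $d$ times.

(c)\quad By $(**)$, almost everywhere on the event $T\subseteq E^*$ we have
$\M\{n:T(a,n)\subseteq E^*\}>0$. Take expectations and use \ref{medial}.

(d)\quad Add all the sets $E_V=\bigcap_{g\in V}E_g$ to the family. We show, by
induction on the number of entries of $\tau$ from $R$, that almost surely
$\tau\in E_V^*$ if and only if $\tau\in\bigcap_{g\in V}E_g^*$. If $\tau$ is
led by $a$, then by the inductive hypothesis its question for $E_V$ is the
intersection of its questions for the $E_g$. Answers violating the
equivalence would be matched by no $n$, contradicting $(**)$.
\end{proof}

\section{Dense sets of tight possibilities}
We now prove the density theorem. The points of $R$ will stand for the levels
not yet chosen, and they will be traded for actual levels one at a time. The
results of this section and the next are theorems of ZFC.

\begin{definition}
Let $\emptyset\neq G\subseteq[\omega]^d$. For a finite non-empty set $R$ and
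$D\subseteq R^d$, write $G\to D$ if some $h:\omega\to R$ satisfies
$(h(e_0),\ldots,h(e_{d-1}))\in D$ for all $e\in G$. Put
\[\lambda(G)=\sup\big\{|D|/|R|^d:0<|R|<\omega,\ D\subseteq R^d,\
G\not\to D\big\}.\]
\end{definition}

\begin{observation}
\label{values}
\begin{enumerate}
\item $\lambda(G)$ is the supremum of $\lambda(G')$ over the finite non-empty
$G'\subseteq G$.
\item If $e_\ell\equiv\ell\pmod d$ for all $e\in G$ and $\ell<d$, then
$\lambda(G)=0$.
\item If $r\geq1$ and
$G=\{(i,j)\in[\omega]^2:i\not\equiv j\pmod{r+1}\}$, then
$\lambda(G)\leq1-\frac1{2r}$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) follows from the compactness of $R^\omega$. In (2), $G\to D$ for every
non-empty $D$. In (3), if $G\not\to D$, then $D\cap D^{-1}$ is a loopless graph
with no clique of size $r+1$. By Tur\'an's theorem,
$2|D|=|D\cup D^{-1}|+|D\cap D^{-1}|\leq(2-\frac1r)|R|^2$.
\end{proof}

\begin{theorem}
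\label{main}
Assume that a tight pair $(K,\Sigma)$ has $\mu$--bigness for $\bar t$, and
\begin{enumerate}
\item[(a)] $\emptyset\neq G\subseteq[\omega]^d$ and $\delta>\lambda(G)$,
\item[(b)] $L\subseteq\omega$ is infinite and $N_i<\omega$ for $i<\omega$,
\item[(c)] $A_{\bar n}\subseteq X_0$ is measurable and
$\mu(A_{\bar n})\geq\delta$, for each $\bar n\in[L]^d$.
\end{enumerate}
Then there are $0<n_0<n_1<\ldots$ in $L$ and creatures
$s_i\in\Sigma(t_{n_{i-1}},\ldots,t_{n_i-1})$, where $n_{-1}=0$, such that
$\nor[s_i]\geq N_i$ and
\[\prod_{i<\omega}\val[s_i]\subseteq\bigcap_{e\in G}A_{n_e}.\]
\end{theorem}

\begin{proof}
Decreasing $\delta$ slightly, we may assume that the sets $A_{\bar n}$ are
closed. We may also assume CH. [Why? The $\sigma$--closed collapse of the
continuum to $\aleph_1$ forces CH and adds no $\omega$--sequences of ground
model objects. So it preserves the assumptions, and a witness to the
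conclusion in the extension is a witness in the ground model.]

Fix a medial limit with $\M(L)=1$, and fix $R$ so large that
$\delta|R^{(d)}|>\lambda(G)|R|^d$. We use the notation of \ref{key}. For
$x\in X_0$ let $E(x)=\{\bar n\in[L]^d:x\in A_{\bar n}\}$. For non-empty
$F\subseteq V_{0,k}$ and $y\in X_k$ let
\[E_F(y)=\bigcap_{f\in F}E(f\cup y).\]
For finite $T\subseteq W$ call $(F,T)$ {\em positive\/} if
$\int p_T(E_F(y))\,d\mu(y)>0$. The integral exists by \ref{key}(a). The next
three claims do not involve creatures, and hold for any finite probability
spaces $(V_n,\mu_n)$.

\begin{claim}
\label{start}
There is $h:\omega\to R$ such that
$T_0=\{(h(e_0),\ldots,h(e_{d-1})):e\in G\}$ is included in $R^{(d)}$ and
$(\{\emptyset\},T_0)$ is positive.
\end{claim}

\begin{proof}[Proof of the Claim]
Draw $x$ from $\mu$ and then $E^*$ from $\bbP_{E(x)}$. By \ref{key}(b) and
\ref{medial}, each $\bar a\in R^{(d)}$ belongs to $E^*$ with probability
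\[\M_{n_0}\cdots\M_{n_{d-1}}\mu\{x:\bar n\in E(x)\}\geq\delta,\]
since the iterated mean concentrates on $[L]^d$. So some $D\subseteq R^{(d)}$
with $|D|\geq\delta|R^{(d)}|$ is included in $E^*$ with positive probability.
By the choice of $R$ we have $G\to D$. Let $h$ witness this.
\end{proof}

\begin{claim}
\label{trade}
If $(F,T)$ is positive and $a\in R$, then there is $\varepsilon>0$ such that
$\int p_{T(a,n)}(E_F(y))\,d\mu(y)\geq\varepsilon$ for infinitely many $n\in L$.
\end{claim}

\begin{proof}[Proof of the Claim]
By \ref{key}(c) and \ref{medial}, the $\M$--mean of these integrals is
positive. Also $\M(L)=1$, and $\M$ vanishes on finite sets.
\end{proof}

\begin{claim}
\label{extend}
Let $\emptyset\neq F\subseteq V_{0,k}$, $n>k$ and $\eta>0$. Let $\rho$ be a
measure on $V_{k,n}$ of mass at most $1$. Let $\cV$ be a family of non-empty
subsets of $V_{k,n}$ such that every $Z$ with $\rho(Z)\geq\eta$ includes a
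member of $\cV$. If
\[\int_{X_n}\int_{V_{k,n}}p_T(E_F(g\cup z))\,d\rho(g)\,d\mu(z)>\eta,\]
then $(F*V,T)$ is positive for some $V\in\cV$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $z$ and apply \ref{key}(d) to the sets $E_g=E_F(g\cup z)$, $g\in V_{k,n}$.
The random set $Z=\{g:T\subseteq E_g^*\}$ satisfies
$\rho(Z)\leq\eta+|\{V\in\cV:V\subseteq Z\}|$. As
$\bigcap_{g\in V}E_g=E_{F*V}(z)$, taking expectations gives
\[\int p_T(E_F(g\cup z))\,d\rho(g)\leq\eta+\sum_{V\in\cV}p_T(E_{F*V}(z)).\]
Now integrate over $z$.
\end{proof}

Fix $h$ from \ref{start}. Once $n_0,\ldots,n_{i-1}$ are chosen, associate with
$e\in G$ the tuple $e^i\in W$ given by
\[e^i_\ell=\begin{cases}n_{e_\ell}&\mbox{if }e_\ell<i,\\
h(e_\ell)&\mbox{if }e_\ell\geq i.\end{cases}\]
The set $T_i=\{e^i:e\in G\}$ is finite. If $i$ occurs in $e$, then $e^i$ is
led by $h(i)$ and $e^{i+1}=e^i(n_i)$. Otherwise $e^{i+1}=e^i$. Thus
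\begin{equation}
\label{step}
T_{i+1}\subseteq T_i(h(i),n_i).
\end{equation}

We choose $n_i,s_i$ by induction so that $(F_i,T_i)$ is positive, where
$F_0=\{\emptyset\}$ and $F_{i+1}=F_i*\val[s_i]$. At stage $i$ put $k=n_{i-1}$
and let $\varepsilon$ be given by \ref{trade} for $(F_i,T_i)$ and $h(i)$. Among
the infinitely many $n$ provided there, pick $n_i>k$ so large that
$\mu$--bigness applies to $k$, $N_i$ and $\varepsilon/2$. By (\ref{step}),
$\int p_{T_{i+1}}(E_{F_i}(y))\,d\mu(y)\geq\varepsilon$. Now \ref{extend}, with
$\rho=\mu$, $\eta=\varepsilon/2$ and
\[\cV=\{\val[s]:s\in\Sigma(t_k,\ldots,t_{n_i-1}),\ \nor[s]\geq N_i\},\]
gives $s_i$ such that $(F_{i+1},T_{i+1})$ is positive.

Finally let $x\in\prod_i\val[s_i]$ and $e\in G$. For all large $i$ we have
$n_e\in T_i\cap\omega^d$. By positivity, $n_e\in E_{F_i}(y)$ for some $y$, and
so $x\rest[0,n_{i-1})$ extends to a point of $A_{n_e}$. As this set is closed,
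$x\in A_{n_e}$.
\end{proof}

\begin{proposition}
\label{sharp}
\begin{enumerate}
\item If $\mu$--bigness fails for $\bar t$, then the conclusion of \ref{main}
fails for some tail of $\bar t$, already with $G=[\omega]^1$.
\item If $\mu$ is atomless on $X_0$ and $\delta<\lambda(G)$, then there are an
infinite $L$ and sets $A_{\bar n}$ as in \ref{main}(c) such that
$\bigcap_{e\in G}A_{n_e}=\emptyset$ for all $n_0<n_1<\ldots$ in $L$. Moreover,
$A_{\bar n}$ depends only on the coordinates below $\max\bar n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad There are $k,N,\varepsilon$ and, for infinitely many $n$, sets
$B_n\subseteq V_{k,n}$ witnessing the failure. For the tail starting with
$t_k$ take $N_0=N$ and $A_n=\{x\in X_k:x\rest[k,n)\in B_n\}$. Then no $s_0$ is
as required, although $\lambda([\omega]^1)=0$.

(2)\quad Choose $D\subseteq R^d$ with $G\not\to D$ and $|D|>\delta|R|^d$. For
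each $k$, the largest mass of a point of $V_{k,n}$ tends to $0$ with $n$. So
for a sparse enough $L$ there are maps $\gamma_n:X_0\to R$, $n\in L$, with
distributions as close to uniform as we wish, such that $\gamma_n$ depends
only on $x\rest[k,n)$ for the predecessor $k$ of $n$ in $L\cup\{0\}$. They are
independent, so the sets
\[A_{\bar n}=\{x:(\gamma_{n_0}(x),\ldots,\gamma_{n_{d-1}}(x))\in D\}\]
have measure at least $\delta$. If $x\in\bigcap_{e\in G}A_{n_e}$, then
$i\mapsto\gamma_{n_i}(x)$ witnesses $G\to D$.
\end{proof}

Here is the density form of \cite[Conclusion 3.8]{RS}.

\begin{conclusion}
\label{conc}
Assume that a tight pair $(K,\Sigma)$ has $\mu$--bigness for $\bar t$.
\begin{enumerate}
\item[(a)] Let $\limsup_n\mu(A\cap V_{0,n})>0$, and for $n>0$ let $d_n$ be a
finite colouring of $\pos_n$. Then there is $\bar s\geq\bar t$ such that
$\pos_0(\bar s)\subseteq A\cap\pos_0(\bar t)$, and $d_n$ is constant on
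$\pos_i(\bar s)$ whenever $i>0$ and $s_i\in\Sigma_n(\bar t)$.
\item[(b)] Let $\mu(A\cap V_{k,n})\geq\delta>0$ for all $k<n$ from an infinite
set. Then there is $\bar s\geq\bar t$ such that
$\val[s_i]*\ldots*\val[s_{j-1}]\subseteq A$ whenever $i<j$, $i$ is even and
$j$ is odd.
\item[(c)] If in (b) we have $\delta>1-\frac1{2r}$, where $r\geq1$, then we
may instead demand this inclusion for all $i<j$ with
$i\not\equiv j\pmod{r+1}$.
\end{enumerate}
\end{conclusion}

\begin{proof}
For (b) and (c) apply \ref{main} and \ref{values} with $N_i=i$ and
$A_{(k,n)}=\{x:x\rest[k,n)\in A\}$. Discard the first creature and renumber.

For (a) run the proof of \ref{main} with $G=[\omega]^1$, $R=\{a\}$, $N_i=i$
and $A_n=\{x:x\rest[0,n)\in A\}$, for a suitable $L$. Here $p_{T_{i+1}}(E)$
equals $\M(E)$ if $n_0,\ldots,n_i\in E$, and $0$ otherwise. After stage $i$,
intersect every $A_n$, $n>n_i$, with $\{x:d_{n_i}(x\rest[n_i,n))=c\}$. By the
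additivity of $\M$, some colour $c$ keeps $(F_{i+1},T_{i+1})$ positive. The
later stages need nothing more, and each $A_n$ is changed only finitely often.
\end{proof}

\begin{example}
\label{cyclic}
The constant in \ref{conc}(c) is optimal. Use \ref{ex}(1) with $q=2$ and with
$t_n$ living on $[n,n+1)$. Let $p>2r$ be a prime and
$I=\{1,\ldots,\frac{p-1}2\}$. Let $A$ consist of the words whose number of
ones is not divisible by $r$, or lies in $I$ modulo $p$. As $n-k\to\infty$,
the density of $A$ in $V_{k,n}$ tends to $1-\frac{p+1}{2pr}$, which is close to
$1-\frac1{2r}$ for large $p$.

Suppose $\bar s$ is as in (c). Pick $f_i\in\val[s_i]$, and let $z_j$ be the
number of ones in $\bigcup_{i<j}f_i$, modulo $rp$. For each of the $r+1$
residue classes of $j$ choose a value taken infinitely often by $z_j$ on that
class. Two of the chosen values, $z$ and $z'$, agree modulo $r$. Then both
$z-z'$ and $z'-z$ lie in $I$ modulo $p$, which is impossible.
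\end{example}

As in \cite{FT}, let $(\omega,d,u)\Rightarrow G$ mean that for any Lebesgue
measurable sets $A_{\bar n}\subseteq[0,1]$, $\bar n\in[\omega]^d$, of measure
at least $u$ there are $n_0<n_1<\ldots$ with
$\bigcap_{e\in G}A_{n_e}\neq\emptyset$. For $d=2$ the last assertion below is
the theorem of Fremlin and Talagrand.

\begin{corollary}
\label{FTcor}
The relation $(\omega,d,u)\Rightarrow G$ holds for $u>\lambda(G)$ and fails
for $u<\lambda(G)$. In particular, it holds if there is $v<u$ such that
$(\omega,d,v)\Rightarrow G'$ for every finite $G'\subseteq G$.
\end{corollary}

\begin{proof}
Identify $[0,1]$ with $2^\omega$ up to null sets. Apply \ref{main} and
\ref{sharp}(2) to the candidate of \ref{cyclic}, and use \ref{values}(1).
\end{proof}

\section{Left variable words}
For the creatures of \ref{ex}(1) one may also ask that a variable stand
exactly at the chosen level. We show that this can be arranged at every vertex
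of $G$ which occurs only at the ends of edges.

In this section $V_n=\bH(n)$ carries a probability $\mu_n$, and $\mu_n(b)=0$
for $b\notin\bH(n)$. A {\em variable word\/} on $[k,n)$ is a function $w$ on
this interval with $w(j)\in\bH(j)\cup\{\star\}$ which takes the value $\star$.
It is a {\em left\/} variable word if $w(k)=\star$. We write $w[b]$ for the
result of replacing $\star$ with $b$, and $w[\Lambda]=\{w[b]:b\in\Lambda\}$.

\begin{theorem}[Dodos, Kanellopoulos and Tyros {\cite[Theorem B]{DKT}}]
\label{DCS}
For every finite alphabet $\Lambda$ with $|\Lambda|\geq2$ and every $\eta>0$
there is $m(\Lambda,\eta)$ with the following property. If a set $C$ of words
over $\Lambda$ has density at least $\eta$ in $\Lambda^l$ for at least
$m(\Lambda,\eta)$ values of $l$, then
$\{u\}\cup\{u\conc w[b]:b\in\Lambda\}\subseteq C$ for some word $u$ and some
left variable word $w$.
\end{theorem}

\begin{definition}
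A finite set $\Lambda$ with $|\Lambda|\geq2$ is {\em frequent\/} if
$\liminf_n\mu_n(b)>0$ for all $b\in\Lambda$. A number $i$ is {\em terminal
in\/} $G$ if it is the last entry of every $e\in G$ in which it occurs.
\end{definition}

\begin{theorem}
\label{words}
Let $G,\delta,L$ and $A_{\bar n}$ be as in \ref{main}, and assume that
$A_{\bar n}$ depends only on the coordinates below $\max\bar n$. Let
$\Lambda_i$, $i<\omega$, be frequent. Then there are $n_0<n_1<\ldots$ in $L$,
a word $c\in V_{0,n_0}$ and variable words $w_i$ on $[n_i,n_{i+1})$ such that
\begin{enumerate}
\item[(a)] $c\cup\bigcup_iw_i[b_i]\in\bigcap_{e\in G}A_{n_e}$ for all choices
of $b_i\in\Lambda_i$,
\item[(b)] $w_i$ is a left variable word whenever $i$ is terminal in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in \ref{main} we may assume CH, and we keep the notation of that proof.

\begin{claim}
\label{root}
Let $\emptyset\neq F\subseteq V_{0,k}$, let $T\subseteq W$ be finite, and let
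$\Lambda$ be frequent. Put $\varphi(y)=p_T(E_F(y))$. Suppose that
$\varepsilon>0$ and that for $n$ in an infinite set $L'$ we have
$B_n\subseteq V_{k,n}$ with
\[\int1_{B_n}(y\rest[k,n))\,\varphi(y)\,d\mu(y)\geq\varepsilon.\]
Then there are $n\in L'$, $g\in B_n$, $k'>n$ and a left variable word $v$ on
$[n,k')$ such that $v[\Lambda]\subseteq V_{n,k'}$ and
$(F*\{g\}*v[\Lambda],T)$ is positive.
\end{claim}

\begin{proof}[Proof of the Claim]
Removing finitely many points from $L'$, fix $0<\theta<1$ such that
$\mu_n(b)\geq\theta/|\Lambda|$ for $n\in L'$ and $b\in\Lambda$. We may then
generate $y$ with law $\mu$ as follows. Independently for each $n\in L'$, toss
a coin $\xi_n\in\{0,1\}$ with $\bbP(\xi_n=1)=\theta$. If $\xi_n=1$, choose
$y(n)$ uniformly from $\Lambda$. Otherwise choose it from the normalized
remainder of $\mu_n$. The other coordinates are drawn from $\mu_n$ directly.

Let $\psi$ depend on finitely many coordinates and satisfy
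$\|\varphi-\psi\|_1<\eta$, where $\eta=\theta\varepsilon/4$. For large $n$ the
coin $\xi_n$ is independent of $1_{B_n}\psi$, and so
$\bbE(\xi_n1_{B_n}\varphi)\geq\theta\varepsilon-2\eta=2\eta$. Choose a finite
non-empty set $J\subseteq L'$ of such $n$ with
$\eta|J|/2\geq m(\Lambda,\eta/2)$, and let $k'=\max(J)+1$. For
$Z\subseteq V_{k,k'}$ put
\[\rho(Z)=\frac1{|J|}\sum_{n\in J}
\bbP\big(\xi_n=1,\ y\rest[k,n)\in B_n,\ y\rest[k,k')\in Z\big).\]
Then $\iint\varphi(g\cup z)\,d\rho(g)\,d\mu(z)\geq2\eta$. By \ref{extend} it
suffices to show that every $Z$ with $\rho(Z)\geq\eta$ includes a set
$\{g\}*v[\Lambda]$ of the required form.

Call $n\in J$ active if $\xi_n=1$. Fix the coins in $J$ and the letters at all
non-active positions of $[k,k')$ so that the conditional value of the sum
above is at least $\eta|J|$. Let $j_0<\ldots<j_{r-1}$ be the active positions.
Filling them with $u\in\Lambda^r$ gives a word $g_u\in V_{k,k'}$. The sets
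\[U_l=\{u\in\Lambda^r:g_u\rest[k,j_l)\in B_{j_l}\mbox{ and }g_u\in Z\}
\qquad(l<r)\]
have densities with sum at least $\eta|J|$. For $u'\in\Lambda^r$ let
\[C_l=\{u\in\Lambda^l:u\cup u'\rest[l,r)\in U_l\}.\]
The average over $u'$ of the density of $C_l$ is the density of $U_l$. So we
may fix $u'$ for which the densities of the $C_l$ have sum at least $\eta|J|$.
Since $r\leq|J|$, at least $\eta|J|/2$ of them are at least $\eta/2$.

By \ref{DCS} there are $l<l'<r$, $u\in C_l$ and a left variable word $w$ with
$u\conc w[b]\in C_{l'}$ for all $b\in\Lambda$. Fill the active positions with
$(u\conc w)\cup u'\rest[l',r)$. The result is $g\cup v$, where $g\in B_{j_l}$,
$v$ is a left variable word on $[j_l,k')$, and $\{g\}*v[\Lambda]\subseteq Z$.
\end{proof}

Take $h$ from \ref{start}, and put $k_0=0$, $F_0=\{\emptyset\}$. At stage $i$
we have $F_i\subseteq V_{0,k_i}$ such that $(F_i,T_i)$ is positive. Apply
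\ref{trade} with $a=h(i)$ to get $\varepsilon$ and an infinite $L'\subseteq L$
above $k_i$. We shall choose $n_i\in L'$, a word $g_i$, and a left variable
word $v_i$ on an interval $[m_i,k_{i+1})$ with $m_i\geq n_i$, and put
$F_{i+1}=F_i*\{g_i\}*v_i[\Lambda_i]$.

If $i$ is not terminal, take any $n_i\in L'$. By (\ref{step}), $(F_i,T_{i+1})$
is positive. Apply \ref{root} to this pair, with $B_n=V_{k_i,n}$ for all
$n\geq n_i$, to get $g_i$ and $v_i$.

Suppose $i$ is terminal. For $n\in L'$ let $B_n$ consist of those
$g\in V_{k_i,n}$ such that $e^i(n)\in E_{F_i}(g\cup z)$ for all $e\in G$ ending
with $i$. By the assumption on the sets $A_{\bar n}$, this condition does not
depend on $z\in X_n$. These tuples $e^i(n)$ lie in $T_i(a,n)\cap\omega^d$, so
\[p_{T_i(a,n)}(E_{F_i}(y))\leq
1_{B_n}(y\rest[k_i,n))\,p_{T_i}(E_{F_i}(y)).\]
Hence \ref{root} gives $n_i\in L'$, $g_i\in B_{n_i}$ and $v_i$ starting at
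$m_i=n_i$ such that $(F_{i+1},T_i)$ is positive. Each member of
$T_{i+1}\setminus T_i$ is one of the tuples $e^i(n_i)$ above, so it belongs to
$E_{F_{i+1}}(z)$ for all $z$. Therefore $(F_{i+1},T_{i+1})$ is positive.

Finally cut $\bigcup_i(g_i\cup v_i)$ at the points $n_i$ to get
$c,w_0,w_1,\ldots$. Since $n_i\leq m_i<k_{i+1}<n_{i+1}$, the variable
positions of $w_i$ are those of $v_i$. So (b) holds, and (a) follows as at the
end of the proof of \ref{main}.
\end{proof}

\begin{remark}
For $G=[\omega]^1$ every $i$ is terminal and $\lambda(G)=0$. With a fixed
alphabet and uniform measures, \ref{words} is then \cite[Theorem A]{DKT}. With
$\bH(n)=n+1$, $\mu_n(b)$ proportional to $2^{-b}$ and $\Lambda_i=i+2$, it is a
density counterpart of the Carlson--Simpson theorem for increasing alphabets
(see \cite[Theorem 2]{Kar}). The restriction to terminal $i$ cannot be
dropped. Indeed, take two letters with the uniform measure, let $G$ consist of
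the pairs $i<j$ with $i$ even and $j$ odd, and let $A_{(k,n)}=\{x:x(k)=0\}$.
Then (a) forces $w_i$ to begin with $0$ for every even $i$.
\end{remark}

\end{document}
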